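\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}_1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}

\title[The master equation with state constraints]{Monotone solutions to the master equation of first order mean field games with state constraints}
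\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study first order mean field games in which the players are confined to the closure of a bounded Lipschitz domain and the costs are driven by a common diffusion. Under a strict form of Lasry--Lions monotonicity, we prove that the master equation has exactly one monotone solution on any time interval, and that this solution depends continuously on the costs. We also construct equilibria adapted to the common noise and show that the solution is their value. The distribution of players may be singular and may charge the boundary. Solutions are only required to be continuous, and Lipschitz in the state variable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General introduction}
This paper proves the global well-posedness of the master equation for monotone first order mean field games (MFG) with state constraints, with or without common noise.

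MFG describe Nash equilibria among a continuum of players \cite{HMC,LL}. The master equation, due to Lions \cite{Lions}, governs the value of such a game as a function of the state of one player and of the distribution of the others. Under monotonicity it has global classical solutions when each player is subject to a non-degenerate idiosyncratic noise \cite{CDLL}. This was extended to bounded domains with reflection \cite{Ricciardi}, with absorption \cite{DGR} and under invariance conditions \cite{Zitridis}, always in the presence of idiosyncratic noise.

Weaker notions are needed when smoothness fails. Bertucci introduced monotone solutions, first on finite state spaces \cite{B21} and then on the torus \cite{B23}; see also \cite{B26}. Cardaliaguet and Souganidis \cite{CS} adapted them to games in $\R^d$ without idiosyncratic noise. They obtained existence, and uniqueness up to an additive function of the measure, among functions that are semiconcave in space. Monotone solutions for displacement monotone games are studied in \cite{Meynard}, and several weak notions are compared in \cite{LLMW}.

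State constraints are a basic feature of models of crowds and of heterogeneous agent economies, where they appear as walls and as borrowing limits \cite{ABLLM,AHLLM}. With aggregate shocks these models lead to master equations. For first order games with state constraints, Cannarsa and Capuani \cite{CC} proved the existence of equilibria and, under monotonicity, the uniqueness of the value. With Cardaliaguet they then gave a meaning to the forward backward system in $C^2$ domains \cite{CCC}. Nonsmooth domains and numerical schemes are treated in \cite{GMS}. All these results concern a fixed initial distribution and no common noise. To our knowledge, the well-posedness of the master equation for such games has remained open, even in smooth domains and without common noise.

\subsection{Setting and motivation}
Let $\Omega\subset\R^d$ be a bounded connected open set with Lipschitz boundary, and let $K=\overline\Omega$. The common noise is a diffusion $d\theta_s=b(\theta_s)ds+\sigma(\theta_s)dB_s$ on the torus $\T^k$, with generator
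\[
\cA=b(\theta)\cdot D_\theta+\tfrac12\Tr\big(\sigma\sigma^T(\theta)D^2_\theta\big).
\]
It may be degenerate, and $b=0$, $\sigma=0$ gives the deterministic game. Facing a flow $(m_s)$ of distributions, a player chooses a trajectory $X$ that stays in $K$ so as to minimize
\[
\E\Big[\int_0^T\big(L(X_s,\dot X_s)+F(X_s,\theta_s,m_s)\big)ds+G(X_T,\theta_T,m_T)\Big].
\]
With $H(x,p)=\sup_v\{-p\cdot v-L(x,v)\}$, the master equation for $U=U(t,x,\theta,m)$ is
\begin{equation}\label{ME}
\left\{
\begin{array}{l}
\displaystyle-\partial_tU-\cA U+H(x,D_xU)+\int_KD_mU(t,x,\theta,m,y)\cdot D_pH\big(y,D_xU(t,y,\theta,m)\big)\,m(dy)=F(x,\theta,m),\\[3mm]
U(T,x,\theta,m)=G(x,\theta,m).
\end{array}
\right.
\end{equation}
For a smooth $U$, the constraint says that the optimal velocity does not point out of $K$:
\begin{equation}\label{BC}
\dist\big(x-sD_pH(x,D_xU),K\big)=o(s)\quad\text{as }s\downarrow0,\qquad x\in\partial\Omega.
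\end{equation}

In general $U$ is only Lipschitz in $x$, so the integral in \eqref{ME} has no meaning for singular $m$. In \cite{CS} this is overcome by testing the equation only at measures with a bounded density. Without constraints that class is preserved by the optimal flow, because $U$ is semiconcave. With constraints, semiconcavity with a linear modulus is lost \cite{CCC} and mass piles up on the boundary. For instance, if $K=[0,1]$, $L=v^2/2$, $F=x$, $G=0$ and $T>\sqrt2$, the optimal trajectories are $(\sqrt x-s/\sqrt2)_+^2$, and every initial distribution has become $\delta_0$ at time $\sqrt2$. A theory for \eqref{ME}--\eqref{BC} therefore has to work at singular measures.

\subsection{Main contributions}
We define monotone solutions of \eqref{ME}--\eqref{BC} by an inequality in which the distribution of players is arbitrary and is integrated only against the gradient of a test function. The gradient of $U$ is integrated only against a test density. No boundary term appears.

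We prove that there is exactly one such solution (Theorems \ref{uniqueness} and \ref{existence}), with an explicit modulus of continuity with respect to all its arguments and to the costs. Uniqueness holds for $U$ itself and needs no semiconcavity. The domain may be nonconvex and may have corners, and none of the data needs to be differentiable. We then show that the constrained game with common noise has an equilibrium whose flow of distributions is adapted to the noise, and that $U$ is the value of every such equilibrium (Theorem \ref{game}).

The main new step is the comparison argument. It couples two solutions through a mollification that points into the domain, so that the Hamiltonian terms cancel by Jensen's inequality, wherever the two measures are concentrated. Several other ingredients are borrowed. Testing $\int U\,d(m-\nu)$ at minimum points is Bertucci's idea \cite{B21,B23}. So is the use of unequal masses and strict monotonicity to fix the additive constant \cite{B23}. A finite dimensional noise variable was treated by viscosity arguments in \cite{BM,Meynard}. Splitting off the common noise was proposed in \cite{CCP} for short time classical solutions, and we pass to the limit in the manner of \cite{BS}.

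\subsection{Organization of the paper}
Section \ref{sec:uniq} introduces monotone solutions and proves their uniqueness. Section \ref{sec:exist} constructs the solution by alternating deterministic games with steps of the noise. Section \ref{sec:game} identifies it with the value of the game in continuous time.

\subsection{Notation}
\begin{enumerate}
\item[-] $\cP$ is the set of Borel probability measures on $K$. It is compact for the Wasserstein distance $\cW$.
\item[-] $\langle u,\mu\rangle=\int_Ku\,d\mu$. A function $\nu\in L^2(\Omega)$ is identified with the measure $\nu\,dx$. The norms of $C(K)$ and $L^2(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_2$.
\item[-] We omit $x$ to denote a function of $x$. Thus $U(t,\theta,m)$ and $F(\theta,m)$ belong to $C(K)$. Functions on $\T^k$ are viewed as $\mathbb Z^k$-periodic functions on $\R^k$.
\item[-] $\Phi\in C^1(\cP)$ means that there is a continuous $\frac{\delta\Phi}{\delta m}:\cP\times K\to\R$, of class $C^1$ in $x$ and with $D_m\Phi:=D_x\frac{\delta\Phi}{\delta m}$ continuous on $\cP\times K$, such that
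\[
\Phi(m')-\Phi(m)=\int_0^1\Big\langle\frac{\delta\Phi}{\delta m}\big((1-r)m+rm'\big),m'-m\Big\rangle dr.
\]
\item[-] A \emph{path} is an absolutely continuous map $\gamma:[0,\tau]\to K$. Its length is $\len(\gamma)$ and its \emph{action} is $\int_0^\tau L(\gamma,\dot\gamma)ds$. Other continuous curves are given infinite action.
\item[-] $C$ is a constant that may change from line to line.
\end{enumerate}

\subsection{Preliminaries}
We use the following standard facts. Since $\Omega$ is a connected Lipschitz domain, any $x,y\in K$ are joined by a path of length at most $C|x-y|$. Integral functionals whose integrand is continuous, bounded below and convex in the gradient are weakly lower semicontinuous \cite{Dacorogna}. A set-valued map with closed graph and nonempty values in a compact metric space has a Borel selection \cite{AB}. We also need the Crandall--Ishii lemma, in the following form.

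\begin{lemma}[{\cite[Theorem 3.2]{CIL}}]\label{ishii}
Let $z_1,z_2$ be continuous and $\chi$ of class $C^2$, and suppose that $z_1(y_1)+z_2(y_2)+\chi(y_1,y_2)$ has a local minimum at an interior point $(\bar y_1,\bar y_2)$ of its finite dimensional domain. For each $\kappa>0$ there are symmetric matrices $\mathsf X_1,\mathsf X_2$ such that, with the derivatives of $\chi$ taken at that point,
\[
\operatorname{diag}(\mathsf X_1,\mathsf X_2)\le D^2\chi+\kappa(D^2\chi)^2,
\]
and the following holds for $i=1,2$. There are points $y^n\to\bar y_i$ and $C^2$ functions $\psi^n$ such that $z_i-\psi^n$ has a local minimum at $y^n$ and $(D\psi^n,D^2\psi^n)(y^n)\to(-D_{y_i}\chi,-\mathsf X_i)$.
\end{lemma}

When $z_i$ is continuous on $[0,T]\times\T^k$, a cut-off allows us to take $\psi^n\in C^2([0,T]\times\T^k)$ and the minimum global.

The next lemma combines a convolution with the inward shift that is classical for state constraints \cite{Soner,CDL}.

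\begin{lemma}\label{mollifier}
For small $\eps>0$ there is a smooth kernel $s_\eps(x,y)$ such that, for each $x\in K$, $s_\eps(x,\cdot)$ is a probability density supported in $\Omega$, and such that the operators
\[
Su(x)=\int_\Omega s_\eps(x,y)u(y)dy,\qquad S^*m(y)=\int_Ks_\eps(x,y)m(dx)
\]
have the following property. Let $H$ be continuous and convex in $p$, and let $R>0$. There is $\omega(\eps)\to0$ such that for every $R$-Lipschitz function $u$ on $K$ and every $m\in\cP$,
\begin{equation}\label{jensen}
\|Su-u\|\le CR\eps,\qquad\int_KH(x,DSu)\,dm\le\int_\Omega H(y,Du)\,S^*m\,dy+\omega(\eps).
\end{equation}
\end{lemma}

\begin{proof}
The boundary is locally a Lipschitz graph. Hence there are finitely many open balls $O_l$ covering $K$, vectors $a_l$ and $r_0>0$ such that $x+r(a_l+z)\in\Omega$ whenever $x\in K\cap O_l$, $0<r\le r_0$ and $|z|\le1$. Let $\zeta_l\in C_c^\infty(O_l)$ be a partition of unity on $K$ and put $a=\sum_l\zeta_la_l$. For $x\in K$, the point $x+\eps(a(x)+z)$ is reached from $x$ by the successive displacements $\eps\zeta_l(x)(a_l+z)$. If $\eps$ is small, all the intermediate points lie in each $O_l$ for which $\zeta_l(x)>0$. So every nontrivial step lands in $\Omega$, and $x+\eps(a(x)+z)\in\Omega$.

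Take a smooth probability density $\varrho$ supported in the unit ball and set $Su(x)=\int u(x+\eps a(x)+\eps z)\varrho(z)dz$. The first estimate is clear. Moreover
\[
DSu(x)=\int_\Omega(I+\eps Da(x))^TDu(y)\,s_\eps(x,y)dy.
\]
By uniform continuity, $H(x,(I+\eps Da(x))^Tp)\le H(y,p)+\omega(\eps)$ for $|p|\le R$ and $|x-y|\le C\eps$. We apply Jensen's inequality and integrate against $m$.
\end{proof}

\section{Monotone solutions under state constraints}\label{sec:uniq}

\subsection{Smooth solutions and definition of monotone solutions}
The next two hypotheses are assumed in the rest of the paper.

\begin{hyp}\label{H1}
There are $c_0\ge1$ and $q>1$ such that:
\begin{enumerate}
\item[-] $L:K\times\R^d\to\R$ is continuous, convex in $v$, and $c_0^{-1}|v|^q-c_0\le L(x,v)\le c_0(1+|v|^q)$;
\item[-] $F,G:K\times\T^k\times\cP\to\R$ are continuous, bounded by $c_0$, and $c_0$-Lipschitz in $(x,\theta)$;
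\item[-] $b:\T^k\to\R^k$ and $\sigma:\T^k\to\R^{k\times k}$ are Lipschitz.
\end{enumerate}
\end{hyp}

In particular $H$ is finite, continuous and convex in $p$.

\begin{hyp}\label{H2}
For $f\in\{F,G\}$, $\theta\in\T^k$ and $m,m'\in\cP$,
\[
\langle f(\theta,m)-f(\theta,m'),m-m'\rangle\ge0,
\]
with equality only if $f(\theta,m)=f(\theta,m')$.
\end{hyp}

We use Hypothesis \ref{H2} through the following quantities, where $N\ge1$, $u\in C(K)$ and $\mu$ is a signed measure:
\[
\cD_N(u,\mu)=\|u\|-N\langle u,\mu\rangle,\qquad
\eta(N)=\max_{f\in\{F,G\},\,\theta,\,m,\,m'}\cD_N\big(f(\theta,m)-f(\theta,m'),m-m'\big).
\]

\begin{lemma}\label{eta}
The function $\eta$ is nonnegative and tends to $0$ at infinity.
\end{lemma}

\begin{proof}
Taking $m=m'$ gives $\eta\ge0$. Suppose that $\eta(N)\ge e>0$ along a sequence $N\to\infty$. The maximizers satisfy $\|f(\theta,m)-f(\theta,m')\|\ge e$ and $\langle f(\theta,m)-f(\theta,m'),m-m'\rangle\le2c_0/N$. Any of their limit points contradicts Hypothesis \ref{H2}.
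\end{proof}

\begin{example}\label{ex}
Hypothesis \ref{H2} holds for strictly monotone costs and for costs that do not depend on $m$. It also holds for the price type costs $f=f_0(x,\theta)+\varphi(x)\,p(\theta,\langle\varphi,m\rangle)$ with $p$ nondecreasing in its second argument. If in addition $p$ is Lipschitz, then
\begin{equation}\label{strong}
\|f(\theta,m)-f(\theta,m')\|^2\le C\langle f(\theta,m)-f(\theta,m'),m-m'\rangle.
\end{equation}
When both $F$ and $G$ satisfy \eqref{strong}, we have $\eta(N)\le C/N$.
\end{example}

We first extract from \eqref{ME}--\eqref{BC} an inequality that makes sense without regularity. A \emph{test triple} $(\nu,\psi,\Phi)$ consists of a nonnegative function $\nu\in C(K)$ of arbitrary mass, of $\psi\in C^2([0,T]\times\T^k)$ and of $\Phi\in C^1(\cP)$. A \emph{contact point} for $U$ is a point $(t,\theta,m)$ with $0<t<T$ at which
\[
\langle U(t,\theta,m),m-\nu\rangle-\psi(t,\theta)-\Phi(m)
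\]
attains its minimum over $[0,T]\times\T^k\times\cP$.

\begin{lemma}\label{classical}
Assume that $D_pH$ exists and is continuous. Let $U$ satisfy \eqref{ME}--\eqref{BC}, and suppose that $U$, $\frac{\delta U}{\delta m}$ and all the derivatives in \eqref{ME} are jointly continuous up to $\partial\Omega$. Then, for every test triple and at every contact point,
\begin{equation}\label{def}
-\partial_t\psi-\cA\psi+\int_KH\big(x,D_m\Phi(m,x)\big)m(dx)\ \ge\ \langle F(\theta,m),m-\nu\rangle+\int_\Omega H\big(x,D_xU(t,x,\theta,m)\big)\nu(x)dx.
\end{equation}
\end{lemma}

\begin{proof}
Put $Z=\langle U,m-\nu\rangle$, and let $v=-D_pH(\cdot,D_xU)$ be evaluated at the contact point. Let $Y_s(x)$ be a Borel choice of a point of $K$ nearest to $x+sv(x)$. By \eqref{BC}, $(Y_s(x)-x)/s$ tends boundedly to $v(x)$ as $s\downarrow0$. Differentiating along $(Y_s)_\#m\in\cP$ gives $\int D_m(Z-\Phi)\cdot v\,dm\ge0$. Minimality in $(t,\theta)$ gives $(\partial_t+\cA)(Z-\psi)\ge0$. Adding these and using \eqref{ME},
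\[
(\partial_t+\cA)\psi+\int_KD_m\Phi\cdot v\,dm\le\langle H(\cdot,D_xU)-F,m-\nu\rangle+\int_KD_xU\cdot v\,dm.
\]
We conclude with $H(x,D_xU)+D_xU\cdot v=-L(x,v)\le H(x,D_m\Phi)+D_m\Phi\cdot v$.
\end{proof}

\begin{definition}\label{monotone}
A monotone solution of \eqref{ME}--\eqref{BC} is a continuous function $U:[0,T]\times K\times\T^k\times\cP\to\R$, Lipschitz in $x$ uniformly in the other variables, such that $U(T,\cdot)=G$ and \eqref{def} holds for every test triple at every contact point.
\end{definition}

\begin{remark}
The boundary condition is encoded in the different roles of the two measures: $m$ may charge $\partial\Omega$, whereas $\nu\,dx$ does not. This parallels Soner's condition \cite{Soner} for Hamilton--Jacobi equations, which asks for a supersolution in $\overline\Omega$ and a subsolution in $\Omega$.
\end{remark}

\subsection{Uniqueness}
We compare two solutions against measures whose masses may differ.

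\begin{prop}\label{comparison}
Let $U_1,U_2$ be monotone solutions, let $\lambda\in[1,2]$, and put
\[
\rho=\max_{f\in\{F,G\},\,\theta,\,m_1,\,m_2}-\langle f(\theta,m_1)-f(\theta,m_2),m_1-\lambda m_2\rangle\ \ge0.
\]
Then $\langle U_1(t,\theta,m_1)-U_2(t,\theta,m_2),m_1-\lambda m_2\rangle\ge-(1+T)\rho$ for all $t,\theta,m_1,m_2$.
\end{prop}

\begin{proof}
Suppose not. By continuity there are $t\in(0,T)$, $\theta,m_1,m_2$ and numbers $\beta>\rho$, $\alpha>0$ such that
\[
\ell:=\langle U_1(t,\theta,m_1)-U_2(t,\theta,m_2),m_1-\lambda m_2\rangle+\beta(T-t)+\frac{2\alpha}t<-\rho.
\]
Let $M$ bound $|U_1|$ and $|U_2|$. Take $S$ and $\omega$ from Lemma \ref{mollifier}, with $R$ a Lipschitz constant in $x$ of both solutions. Throughout the proof $\{i,j\}=\{1,2\}$, and
\[
\lambda_1=1,\qquad\lambda_2=\lambda,\qquad A_i(m)=\lambda_iS^*m+\eps M\in C(K).
\]
The constants $C$ depend neither on $\eps$ nor on the parameter $\kappa$ introduced below.

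\smallskip\noindent\textit{Step 1: doubling the variables.}
For $\kappa>0$ let
\[
\chi=\frac{|t_1-t_2|^2+|\theta_1-\theta_2|^2}{2\kappa}+\beta(T-t_1)+\frac\alpha{t_1}+\frac\alpha{t_2}.
\]
We minimize, over $(t_i,\theta_i,m_i,\nu_i)\in(0,T]\times\R^k\times\cP\times L^2(\Omega)$, the function
\[
\Xi=\sum_i\Big(\langle U_i(t_i,\theta_i,m_i),\lambda_im_i-\nu_i\rangle+\frac1{2\eps}\|\nu_i-A_j(m_j)\|_2^2\Big)+\chi.
\]
When the other variables are fixed, the best choice is $\nu_i=A_j(m_j)+\eps U_i(t_i,\theta_i,m_i)$. The $i$-th term then equals $\langle U_i,\lambda_im_i-A_j(m_j)\rangle-\frac\eps2\|U_i\|_2^2$. Since $\|SU_i-U_i\|\le C\eps$,
\begin{equation}\label{reduced}
\Big|\min_{\nu_1,\nu_2}\Xi-\langle U_1(t_1,\theta_1,m_1)-U_2(t_2,\theta_2,m_2),m_1-\lambda m_2\rangle-\chi\Big|\le C\eps.
\end{equation}
By periodicity and compactness of $\cP$, $\Xi$ attains its minimum. We mark a minimum point with bars and write $\bar U_i=U_i(\bar t_i,\bar\theta_i,\bar m_i)$, so that
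\begin{equation}\label{nubar}
\bar\nu_i=A_j(\bar m_j)+\eps\bar U_i.
\end{equation}
By \eqref{reduced}, $\min\Xi\le\ell+C\eps$. For fixed $\eps$ this minimum is monotone in $\kappa$ and bounded. Comparing the minima for $\kappa$ and $2\kappa$, we get as usual
\begin{equation}\label{penalty}
\frac{|\bar t_1-\bar t_2|^2+|\bar\theta_1-\bar\theta_2|^2}\kappa\longrightarrow0\quad\text{as }\kappa\to0.
\end{equation}
If $\max(\bar t_1,\bar t_2)=T$ along a sequence $\kappa\to0$, then \eqref{reduced} and the terminal condition give $\liminf\min\Xi\ge-\rho-C\eps$ along it. This is impossible for small $\eps$. So we may assume that $\bar t_1,\bar t_2<T$.

\smallskip\noindent\textit{Step 2: reduction to finite dimension.}
We separate the two groups of infinite dimensional variables by splitting the quadratic penalty, as in \cite{Lions89}. Let
\[
e_i=\tfrac12\big(\bar\nu_i+A_j(\bar m_j)\big)=A_j(\bar m_j)+\tfrac\eps2\bar U_i
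\]
and
\[
Z_i(t,\theta,m,\nu)=\langle U_i(t,\theta,m),\lambda_im-\nu\rangle+\frac1\eps\|\nu-e_i\|_2^2+\frac1\eps\|A_i(m)-e_j\|_2^2.
\]
The parallelogram identity gives
\begin{equation}\label{parallelogram}
Z_1(t_1,\theta_1,m_1,\nu_1)+Z_2(t_2,\theta_2,m_2,\nu_2)+\chi=\Xi+\frac1{2\eps}\sum_i\|\nu_i+A_j(m_j)-2e_i\|_2^2.
\end{equation}
The last sum vanishes at the barred point, which therefore also minimizes the left side. Define $z_i(t,\theta)=\min_{m,\nu}Z_i(t,\theta,m,\nu)$. For given $m$, the optimal $\nu$ in this minimum is
\begin{equation}\label{nuopt}
\nu=e_i+\tfrac\eps2U_i(t,\theta,m).
\end{equation}
It is continuous on $K$, and it is nonnegative thanks to the term $\eps M$ in $A_j$. The function $z_i$ is continuous on $[0,T]\times\T^k$, and $z_1+z_2+\chi$ is minimal at $(\bar t_1,\bar\theta_1,\bar t_2,\bar\theta_2)$.

Let $(m,\nu)$ be any minimizer of $Z_i(\bar t_i,\bar\theta_i,\cdot,\cdot)$. Substituting it for $(\bar m_i,\bar\nu_i)$ does not change the left side of \eqref{parallelogram} and cannot decrease $\Xi$. Both squares on the right side must then vanish. Together with \eqref{nuopt}, this gives
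\begin{equation}\label{same}
\nu=\bar\nu_i,\qquad S^*m=S^*\bar m_i,\qquad U_i(\bar t_i,\bar\theta_i,m)=\bar U_i.
\end{equation}

\smallskip\noindent\textit{Step 3: the two inequalities.}
Apply Lemma \ref{ishii} to $z_1+z_2+\chi$, with $y_i=(t_i,\theta_i)$. Fix $i$, let $(t^n,\theta^n)$ and $\psi^n$ be given by the lemma, and let $(m^n,\nu^n)$ realize $z_i(t^n,\theta^n)$. Put
\[
\Phi(m)=-\frac1{\lambda_i\eps}\|A_i(m)-e_j\|_2^2,\qquad\text{so that}\qquad\frac{\delta\Phi}{\delta m}(m)=-\frac2\eps S\big(A_i(m)-e_j\big).
\]
For large $n$, $(t^n,\theta^n,m^n)$ is a contact point for $U_i$ and the test triple $(\nu^n/\lambda_i,\psi^n/\lambda_i,\Phi)$, so \eqref{def} holds there.

Along a subsequence, $m^n$ converges to some $\hat m_i$, and $\nu^n$ converges uniformly by \eqref{nuopt}. The limit minimizes $Z_i(\bar t_i,\bar\theta_i,\cdot,\cdot)$, hence satisfies \eqref{same}. In particular $A_i(\hat m_i)-e_j=-\frac\eps2\bar U_j$, that is, $\frac{\delta\Phi}{\delta m}(\hat m_i)=S\bar U_j$. We multiply \eqref{def} by $\lambda_i$ and let $n\to\infty$, using lower semicontinuity in its last term. This yields
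\begin{equation}\label{two}
I_i+\lambda_i\int_KH(x,DS\bar U_j)\,d\hat m_i\ge\langle F(\bar\theta_i,\hat m_i),\lambda_i\hat m_i-\bar\nu_i\rangle+\int_\Omega H(x,D\bar U_i)\,\bar\nu_i\,dx,
\end{equation}
where $I_i=\partial_{t_i}\chi+b(\bar\theta_i)\cdot D_{\theta_i}\chi+\frac12\Tr(\sigma\sigma^T(\bar\theta_i)\mathsf X_i^\theta)$ and $\mathsf X_i^\theta$ is the block of $\mathsf X_i$ that corresponds to $\theta$.

\smallskip\noindent\textit{Step 4: conclusion.}
The matrix inequality in Lemma \ref{ishii} implies $\xi_1\cdot\mathsf X_1^\theta\xi_1+\xi_2\cdot\mathsf X_2^\theta\xi_2\le\frac3\kappa|\xi_1-\xi_2|^2$ for all $\xi_1,\xi_2\in\R^k$. Since $b$ and $\sigma$ are Lipschitz,
\[
I_1+I_2\le-\beta+C|\bar\theta_1-\bar\theta_2|^2/\kappa.
\]
By \eqref{nubar} and \eqref{same}, $\|\lambda_iS^*\hat m_i-\bar\nu_j\|\le2\eps M$. Hence \eqref{jensen} gives
\[
\lambda_i\int_KH(x,DS\bar U_j)\,d\hat m_i\le\int_\Omega H(x,D\bar U_j)\,\bar\nu_j\,dx+C\eps+2\omega(\eps).
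\]
So the Hamiltonian terms cancel, up to these errors, when we add the two inequalities \eqref{two}. Finally, since $\|SF-F\|\le C\eps$,
\begin{align*}
\sum_i\langle F(\bar\theta_i,\hat m_i),\lambda_i\hat m_i-\bar\nu_i\rangle
&\ge\langle F(\bar\theta_1,\hat m_1)-F(\bar\theta_2,\hat m_2),\hat m_1-\lambda\hat m_2\rangle-C\eps\\
&\ge-\rho-C|\bar\theta_1-\bar\theta_2|-C\eps.
\end{align*}
We let $\kappa\to0$, using \eqref{penalty}, and then $\eps\to0$. We obtain $\beta\le\rho$, a contradiction.
\end{proof}

\begin{thm}\label{uniqueness}
Under Hypotheses \ref{H1} and \ref{H2}, the problem \eqref{ME}--\eqref{BC} has at most one monotone solution. Such a solution satisfies $\langle U(t,\theta,m)-U(t,\theta,m'),m-m'\rangle\ge0$ for all $t,\theta,m,m'$.
\end{thm}

\begin{proof}
Let $U_1,U_2$ be two solutions. We fix $(t,\theta)$ and omit it from the notation. First take $\lambda=1+1/N$. For $u=f(m_1)-f(m_2)$ with $f\in\{F,G\}$,
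\[
-\langle u,m_1-\lambda m_2\rangle\le\frac1N\cD_N(u,m_1-m_2),
\]
so $\rho\le\eta(N)/N$. Proposition \ref{comparison} with $m_1=m_2=m$ gives $\langle U_1(m)-U_2(m),m\rangle\le(1+T)\eta(N)$. By Lemma \ref{eta} and symmetry,
\[
\langle U_1(m)-U_2(m),m\rangle=0.
\]
Next take $\lambda=1$, so that $\rho=0$. Following Minty \cite{Minty}, choose $m_2=m$ and $m_1=m+r(\delta_x-m)$, divide by $r$ and let $r\downarrow0$. This gives $U_1(x,m)-U_2(x,m)\ge\langle U_1(m)-U_2(m),m\rangle=0$ for every $x\in K$. By symmetry $U_1=U_2$. The last assertion is Proposition \ref{comparison} with $\lambda=1$ and $U_1=U_2$.
\end{proof}

\section{Existence of monotone solutions}\label{sec:exist}

\subsection{The game on one time step}
We need a Lipschitz bound that survives many small time steps in a domain with corners. We obtain it from the notion of dominated function used in weak KAM theory \cite{Fathi}. For $\Lambda\ge1$, a function $g:K\to\R$ is \emph{$\Lambda$-dominated} if
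\[
g(\gamma_0)\le g(\gamma_\tau)+\int_0^\tau\big(L(\gamma,\dot\gamma)+\Lambda\big)ds\qquad\text{for every path }\gamma:[0,\tau]\to K.
\]
Paths of unit speed show that such a function is $C\Lambda$-Lipschitz. Averages of $\Lambda$-dominated functions are $\Lambda$-dominated. Since $L$ is superlinear, all the functions $G(\theta,m)$ are $\Lambda_0$-dominated for some $\Lambda_0$ depending only on $c_0$ and $q$.

\begin{lemma}\label{control}
Let $f:[0,h]\times K\to\R$ be continuous, bounded by $c_0$ and $c_0$-Lipschitz in $x$, and let $g$ be $\Lambda$-dominated. Put
\[
J(\gamma)=\int_0^h\big(L(\gamma,\dot\gamma)+f(s,\gamma_s)\big)ds+g(\gamma_h),\qquad u(x)=\min_{\gamma_0=x}J(\gamma).
\]
Then $\|u-g\|\le C\Lambda h$, every optimal path satisfies $\len(\gamma)+\int_0^h|\dot\gamma|^qds\le C\Lambda h$, and $u$ is $(1+Ch)\Lambda$-dominated. Here $C$ depends only on $c_0$ and $q$.
\end{lemma}

\begin{proof}
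The minimum exists by the direct method. The constant path gives $u\le g+2c_0h$, and domination gives $u\ge g-(\Lambda+c_0)h$.

Let $\gamma$ be optimal from $x$. The upper bound on $u$ gives $c_0^{-1}\int_0^h|\dot\gamma|^q\le4c_0h+g(x)-g(\gamma_h)$. Domination, applied to $\gamma$ slowed down by a factor $r$, gives
\[
g(x)-g(\gamma_h)\le c_0r^{1-q}\int_0^h|\dot\gamma|^qds+r(c_0+\Lambda)h.
\]
Choosing $r$ with $c_0r^{1-q}=1/(2c_0)$, we get $\int_0^h|\dot\gamma|^q\le C\Lambda h$. Also $\len(\gamma)\le h+\int_0^h|\dot\gamma|^q$.

Now let $\xi:[0,\tau]\to K$ be a path, let $\gamma$ be optimal from $\xi_\tau$, and let $\tilde\gamma:[0,\tau+h]\to K$ be $\xi$ followed by $\gamma$. We use $\tilde\gamma|_{[0,h]}$ as a competitor for $u(\xi_0)$, and the domination of $g$ along $\tilde\gamma|_{[h,h+\tau]}$. This gives
\[
u(\xi_0)\le u(\xi_\tau)+\int_0^\tau\big(L(\xi,\dot\xi)+\Lambda\big)ds+\int_0^h\big(f(s,\tilde\gamma_s)-f(s,\tilde\gamma_{s+\tau})\big)ds.
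\]
By Fubini's theorem the last integral is at most $c_0\tau\len(\tilde\gamma)\le c_0\tau\len(\xi)+C\Lambda h\tau$. We apply this to the pieces of a subdivision of $\xi$ and add up. As the mesh tends to $0$, the contribution of the terms $c_0\tau\len(\xi)$ vanishes, which proves the last claim.
\end{proof}

Let now $f,g:K\times\cP\to\R$ be continuous. Assume that each $f(m)$ is bounded by $c_0$ and $c_0$-Lipschitz, and that each $g(m)$ is $\Lambda$-dominated. Let $P$ be a probability measure on $C([0,h],K)$, with time marginals $m_s$. Denote by $J^P$ and $u^P$ the cost and the value in Lemma \ref{control} for the running cost $f(x,m_s)$ and the terminal cost $g(x,m_h)$. As in \cite{CC}, we call $P$ an \emph{equilibrium for $(f,g,m)$} if $m_0=m$ and $P$-almost every path is optimal from its starting point. The second condition is equivalent to
\begin{equation}\label{eqm}
\int J^PdP\le\langle u^P,m\rangle.
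\end{equation}

\begin{lemma}\label{onestep}
An equilibrium for $(f,g,m)$ exists. If $P,P'$ are equilibria for $(f,g,m)$ and $(f',g',m')$, with marginals $m_s,m_s'$, then
\[
\cD_N(u^P-u^{P'},m-m')\le\int_0^h\cD_N\big(f(m_s)-f'(m_s'),m_s-m_s'\big)ds+\cD_N\big(g(m_h)-g'(m_h'),m_h-m_h'\big).
\]
\end{lemma}

\begin{proof}
For existence we follow \cite{CC}. The paths that satisfy the bound of Lemma \ref{control} form a compact set. The probability measures on it with initial marginal $m$ form a nonempty compact convex set $\mathcal X$. To $P\in\mathcal X$ we associate the convex set of all $P'\in\mathcal X$ with $\int J^PdP'\le\langle u^P,m\rangle$. It contains the image of $m$ under a Borel selection of optimal paths. The graph of this map is closed, because the action is lower semicontinuous, while $u^P$ and the rest of $J^P$ are continuous functions that depend continuously on $P$ in the uniform norm. The Kakutani--Fan--Glicksberg theorem \cite{AB} gives a fixed point.

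Write $u=u^P$ and $u'=u^{P'}$. Comparing the two minimization problems,
\[
\|u-u'\|\le\int_0^h\|f(m_s)-f'(m_s')\|ds+\|g(m_h)-g'(m_h')\|.
\]
Next, $\langle u,m\rangle=\int J^PdP$ and $\langle u,m'\rangle\le\int J^PdP'$, and likewise for $u'$. The actions cancel, and we get the Lasry--Lions inequality
\[
\langle u-u',m-m'\rangle\ge\int_0^h\langle f(m_s)-f'(m_s'),m_s-m_s'\rangle ds+\langle g(m_h)-g'(m_h'),m_h-m_h'\rangle.
\]
We subtract $N$ times this inequality from the previous one.
\end{proof}

\subsection{A key estimate on the splitting scheme}
Let $h=T/n$ and $t_j=jh$. With $\xi$ a standard Gaussian vector in $\R^k$, put $\theta^+=\theta+hb(\theta)+\sqrt h\,\sigma(\theta)\xi$. Starting from $V_n=G$, we define for $j=n-1,\dots,0$
\begin{equation}\label{scheme}
g_j(\theta,m)=\E\,V_{j+1}(\theta^+,m),\qquad V_j(\theta,m)=u^P,
\end{equation}
where $P$ is an equilibrium for $(F(\theta,\cdot),g_j(\theta,\cdot),m)$.

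To obtain stability at the same time, let $(F',G')$ be a second pair of costs that satisfies our hypotheses with the same $c_0$. Let $V_j'$ be the corresponding functions, and let $\delta=\max(\sup|F-F'|,\sup|G-G'|)$. The function $\eta$ remains the one attached to $(F,G)$.

\begin{prop}\label{estimate}
The functions $V_j$ are well defined, continuous, and independent of the choice of $P$. They are bounded and $\Lambda$-dominated, uniformly in $j$ and $n$. For every $N\ge1$,
\begin{equation}\label{modulus}
\|V_j(\theta,m)-V_l'(\theta',m')\|\le C\eta(N)+CN\big(\delta+|t_j-t_l|^{1/2}+|\theta-\theta'|+\cW(m,m')\big),
\end{equation}
where $C$ depends only on $\Omega,T,c_0,q,b,\sigma$.
\end{prop}

\begin{proof}
When the same $\xi$ is used, $\E|\theta^+-\theta'^+|^2\le(1+Ch)|\theta-\theta'|^2$. So $\E|\theta^+-\theta'^+|\le e^{ch}|\theta-\theta'|$ for some $c\ge0$. We show by backward induction that $V_j$ and $V_j'$ are well defined, continuous and $(1+Ch)^{n-j}\Lambda_0$-dominated, and that
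\begin{equation}\label{induction}
\cD_N\big(V_j(\theta,m)-V_j'(\theta',m'),m-m'\big)\le(1+T-t_j)\Big(\eta(N)+3N\big(\delta+c_0e^{c(T-t_j)}|\theta-\theta'|\big)\Big).
\end{equation}
For $(f,f')=(F,F')$ or $(G,G')$ we have $\|f(\theta,m')-f'(\theta',m')\|\le\delta+c_0|\theta-\theta'|$. Hence
\[
\cD_N\big(f(\theta,m)-f'(\theta',m'),m-m'\big)\le\eta(N)+3N(\delta+c_0|\theta-\theta'|),
\]
which settles the case $j=n$. Assume the claims at $j+1$. Then $g_j$ and $g_j'$ are continuous and dominated, so equilibria exist, and Lemma \ref{control} gives the domination at $j$. Lemma \ref{onestep}, the last display and the convexity of $\cD_N$ in its first argument give \eqref{induction}, for every choice of the two equilibria. Since dominated functions are Lipschitz, \eqref{induction} implies
\begin{equation}\label{sametime}
\|V_j(\theta,m)-V_j'(\theta',m')\|\le(1+T)\eta(N)+C_1N\big(\delta+|\theta-\theta'|+\cW(m,m')\big).
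\end{equation}
For $(F',G')=(F,G)$, this estimate and Lemma \ref{eta} show that $V_j$ does not depend on $P$ and is continuous. The same applies to $V_j'$, and the induction is complete. The uniform bound follows from $\|u-g\|\le C\Lambda h$ in Lemma \ref{control}.

It remains to compare different times. With $m_h$ the terminal marginal of $P$ in \eqref{scheme}, Lemma \ref{control} gives
\[
\|V_j(\theta,m)-\E\,V_{j+1}(\theta^+,m_h)\|\le Ch,\qquad\cW(m,m_h)\le Ch.
\]
Let $\Theta_r^\theta$ be the result of $r$ independent steps $\theta\mapsto\theta^+$. Fix $l,\theta',m'$. Starting from \eqref{sametime} at $j=l$, backward induction on $j\le l$ yields
\[
\|V_j(\theta,m)-V_l(\theta',m')\|\le(1+T)\eta(N)+C_1N\big(\E|\Theta^\theta_{l-j}-\theta'|+\cW(m,m')\big)+C(1+C_1N)(t_l-t_j).
\]
Since $\E|\Theta^\theta_{l-j}-\theta|\le C|t_l-t_j|^{1/2}$, this and \eqref{sametime} give \eqref{modulus}.
\end{proof}

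\subsection{Convergence of the scheme}

\begin{thm}\label{existence}
Under Hypotheses \ref{H1} and \ref{H2}, the problem \eqref{ME}--\eqref{BC} has a unique monotone solution $U$, and $\max_j\sup|V_j-U(t_j,\cdot)|\to0$ as $n\to\infty$. If $U'$ is the solution for the costs $(F',G')$, then for every $N\ge1$
\begin{equation}\label{final}
\|U(t,\theta,m)-U'(t',\theta',m')\|\le C\eta(N)+CN\big(\delta+|t-t'|^{1/2}+|\theta-\theta'|+\cW(m,m')\big).
\end{equation}
\end{thm}

\begin{proof}
We interpolate the $V_j$ linearly in time. By Proposition \ref{estimate} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence that converges uniformly. Its limit $U$ is continuous, Lipschitz in $x$ and equal to $G$ at time $T$. It is enough to prove \eqref{def} for $U$. Theorem \ref{uniqueness} then gives the convergence of the whole sequence, and \eqref{final} follows from \eqref{modulus}.

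\smallskip\noindent\textit{Step 1: discrete contact points.}
Let $(\bar t,\bar\theta,\bar m)$ be a contact point for a test triple $(\nu,\psi,\Phi)$, and put $\bar U=U(\bar t,\bar\theta,\bar m)$. Let $(\phi_l)$ be a bounded sequence in $C^2_b(\R^d)$ whose span is dense in $C(K)$. We subtract $|t-\bar t|^2+\sum_r\sin^4(\pi(\theta_r-\bar\theta_r))$ from $\psi$, and $\sum_l2^{-l}\langle\phi_l,m-\bar m\rangle^2$ from $\Phi$. This makes the minimum strict and does not change \eqref{def} at the contact point.

Let $(t_j,\theta,m)$ minimize $\langle V_j(\theta,m),m-\nu\rangle-\psi(t_j,\theta)-\Phi(m)$. These points converge to $(\bar t,\bar\theta,\bar m)$, so $j<n$ for small $h$. Let $P$ be the equilibrium in \eqref{scheme}, with marginals $m_s$, and let $g=g_j(\theta,m_h)$. As $h\to0$, we have $m_s\to\bar m$ uniformly in $s\in[0,h]$, and $g\to\bar U$ uniformly with bounded Lipschitz constants. Comparing with the point $(t_{j+1},\theta^+,m_h)$, taking expectations and using Taylor's formula, we get
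\begin{equation}\label{upper}
\langle V_j(\theta,m),m-\nu\rangle-\langle g,m_h-\nu\rangle\le-h(\partial_t\psi+\cA\psi)(\bar t,\bar\theta)+\Phi(m)-\Phi(m_h)+o(h).
\end{equation}

\smallskip\noindent\textit{Step 2: the population.}
Since $P$ is an equilibrium,
\[
\langle V_j(\theta,m),m\rangle-\langle g,m_h\rangle=\iint_0^hL(\gamma,\dot\gamma)\,ds\,dP+h\langle F(\bar\theta,\bar m),\bar m\rangle+o(h).
\]
Put $p_h(x)=\int_0^1D_m\Phi((1-r)m+rm_h,x)dr$. Then $\Phi(m_h)-\Phi(m)=\iint_0^hp_h(\gamma)\cdot\dot\gamma\,ds\,dP$, and $p_h\to D_m\Phi(\bar m,\cdot)$ uniformly on $K$. Since $L(x,v)+p\cdot v\ge-H(x,p)$,
\begin{equation}\label{population}
\langle V_j(\theta,m),m\rangle-\langle g,m_h\rangle+\Phi(m_h)-\Phi(m)\ge h\big\langle F(\bar\theta,\bar m)-H(\cdot,D_m\Phi(\bar m,\cdot)),\bar m\big\rangle+o(h).
\end{equation}

\smallskip\noindent\textit{Step 3: the test density.}
Let $w\in C_c^\infty(\Omega;\R^d)$ and let $Y_s$ be its flow, which preserves $K$. For every $x$, the path $s\mapsto Y_s(x)$ is a competitor for $V_j(x,\theta,m)$. Hence
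\[
\langle V_j(\theta,m)-g,\nu\rangle\le h\langle L(\cdot,w)+F(\bar\theta,\bar m),\nu\rangle+\langle g\circ Y_h-g,\nu\rangle+o(h).
\]
The functions $(g\circ Y_h-g)/h$ are uniformly bounded. A change of variables shows that they converge to $D\bar U\cdot w$ in the sense of distributions, hence weakly-$*$ in $L^\infty(\Omega)$. Therefore
\begin{equation}\label{density}
\langle V_j(\theta,m)-g,\nu\rangle\le h\big\langle L(\cdot,w)+D\bar U\cdot w+F(\bar\theta,\bar m),\nu\big\rangle+o(h).
\end{equation}

We subtract \eqref{density} from \eqref{population}, use \eqref{upper}, divide by $h$ and let $h\to0$. We obtain \eqref{def} with $-D\bar U\cdot w-L(x,w)$ in place of $H(x,D\bar U)$. The supremum that defines $H(x,D\bar U(x))$ is attained by a bounded measurable vector field. Approximating this field almost everywhere and boundedly by fields $w\in C_c^\infty(\Omega;\R^d)$ gives \eqref{def}.
\end{proof}

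\begin{remark}
If $F$ and $G$ satisfy \eqref{strong}, we can optimize over $N$ in \eqref{final}. Then $U$ is H\"older continuous with exponent $1/2$ in $(\theta,m)$ and $1/4$ in $t$, and $\sup|U-U'|\le C\sqrt\delta$.
\end{remark}

\section{Link with the game with common noise}\label{sec:game}

Let $(B,X)$ be the canonical process on $C([0,T],\R^k)\times C([0,T],K)$. For $\mu\in\cP$, let $\cQ(\mu)$ be the set of laws $Q$ under which $X_0$ has distribution $\mu$ and $B$ is a standard Brownian motion for the filtration generated by $(B,X)$. These are the randomized strategies that do not anticipate the noise. Let $m_s^Q$ be the conditional law of $X_s$ given $B$. It is a function of $B|_{[0,s]}$, because the later increments of $B$ are independent of $(X_s,B|_{[0,s]})$.

Fix $\theta_0$, and let $(\theta_s)$ be the strong solution of $d\theta_s=b(\theta_s)ds+\sigma(\theta_s)dB_s$ starting there. The cost of playing $Q'$ against a population that plays $Q$ is
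\[
\cJ(Q';Q)=\E^{Q'}\Big[\int_0^T\big(L(X_s,\dot X_s)+F(X_s,\theta_s,m_s^Q)\big)ds+G(X_T,\theta_T,m_T^Q)\Big].
\]

\begin{definition}
An equilibrium starting from $(\theta_0,m)$ is a law $Q\in\cQ(m)$ that minimizes $\cJ(\cdot\,;Q)$ over $\cQ(m)$.
\end{definition}

\begin{thm}\label{game}
Under Hypotheses \ref{H1} and \ref{H2}, there is an equilibrium starting from any $(\theta_0,m)$. The processes $F(\theta_s,m_s^Q)$ and $G(\theta_T,m_T^Q)$ are the same for all such equilibria $Q$, and the monotone solution satisfies
\[
U(0,x,\theta_0,m)=\inf_{Q'\in\cQ(\delta_x)}\cJ(Q';Q)\quad\text{for all }x\in K,\qquad\langle U(0,\theta_0,m),m\rangle=\cJ(Q;Q).
\]
\end{thm}

\begin{proof}
Write $u=U(0,\theta_0,m)$. For $Q,Q'\in\cQ(m)$ with finite expected action, put
\begin{align*}
\mathcal M(Q,Q')&=\cJ(Q';Q')-\cJ(Q;Q')+\cJ(Q;Q)-\cJ(Q';Q),\\
\mathcal E(Q,Q')&=\E\Big[\int_0^T\|F(\theta_s,m_s^Q)-F(\theta_s,m_s^{Q'})\|ds+\|G(\theta_T,m_T^Q)-G(\theta_T,m_T^{Q'})\|\Big].
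\end{align*}
The actions cancel in $\mathcal M$. Conditioning on $B$, we see that $\mathcal M$ is given by the formula for $\mathcal E$ with each norm replaced by the pairing with $m^Q-m^{Q'}$ at the same time. By the definition of $\eta$,
\begin{equation}\label{EM}
\mathcal E(Q,Q')\le(1+T)\eta(N)+N\mathcal M(Q,Q').
\end{equation}
Equilibria have finite expected action, and two of them satisfy $\mathcal M\le0$. Hence $\mathcal E=0$ by Lemma \ref{eta}. This proves the uniqueness statement, and it remains to construct one equilibrium with the stated values.

\smallskip\noindent\textit{Step 1: strategies given by the scheme.}
Let $\vartheta_0=\theta_0$ and $\vartheta_{j+1}=\vartheta_j+hb(\vartheta_j)+\sigma(\vartheta_j)(B_{t_{j+1}}-B_{t_j})$. Put $\theta_s^h=\vartheta_j$ on $[t_j,t_{j+1})$ and $\theta^h_T=\vartheta_n$. This is the Euler scheme, so $\sup_s\E|\theta_s^h-\theta_s|\to0$.

Condition \eqref{eqm} is closed with respect to $(\theta,m,P)$. So we can choose the equilibrium in \eqref{scheme} as a Borel function $P_j(\theta,m)$. Let $\mu_0=m$, and let $\mu_{j+1}$ be the terminal marginal of $P_j(\vartheta_j,\mu_j)$. Given $B$, draw $X_0$ according to $m$. Then, for $j=0,\dots,n-1$, draw $X|_{[t_j,t_{j+1}]}$ from $P_j(\vartheta_j,\mu_j)$ conditioned to start at $X_{t_j}$. This defines $Q^h\in\cQ(m)$, and the measures $m_s^{Q^h}$ for $s\in[t_j,t_{j+1}]$ are the marginals of $P_j(\vartheta_j,\mu_j)$. Similarly, for $x\in K$, let $Q^{h,x}\in\cQ(\delta_x)$ be obtained by following at each step a Borel selection of the paths that are optimal against $P_j(\vartheta_j,\mu_j)$.

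Let $\cJ^h(Q')$ be $\cJ(Q';Q^h)$ with $\theta^h$ in place of $\theta$. The two costs differ by $o(1)$, uniformly in $Q'$. By \eqref{scheme}, every path satisfies
\begin{equation}\label{verif}
V_j(X_{t_j},\vartheta_j,\mu_j)\le\int_{t_j}^{t_{j+1}}\big(L(X_s,\dot X_s)+F(X_s,\vartheta_j,m_s^{Q^h})\big)ds+g_j(X_{t_{j+1}},\vartheta_j,\mu_{j+1}).
\end{equation}
Suppose that under $Q'\in\cQ(\mu)$, for each $j$,
\begin{equation}\label{indep}
B_{t_{j+1}}-B_{t_j}\text{ is independent of }(X_{t_{j+1}},B|_{[0,t_j]}).
\end{equation}
Both $\vartheta_j$ and $\mu_{j+1}$ are functions of $B|_{[0,t_j]}$. So the last term of \eqref{verif} has the same expectation as $V_{j+1}(X_{t_{j+1}},\vartheta_{j+1},\mu_{j+1})$, and summing over $j$ gives
\[
\langle V_0(\theta_0,m),\mu\rangle\le\cJ^h(Q').
\]
The laws $Q^h$ and $Q^{h,x}$ satisfy \eqref{indep}, and for them this is an equality.

A general $Q'\in\cQ(\mu)$ need not satisfy \eqref{indep}, but it does once $X_s$ is replaced by $X_{(s-h)_+}$. This delay increases $\cJ^h(Q')$ by at most $2c_0h+c_0(1+T)\E^{Q'}\sup_s|X_s-X_{(s-h)_+}|$, which tends to $0$. Using Theorem \ref{existence}, we conclude that
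\begin{equation}\label{limits}
\cJ(Q^h;Q^h)\to\langle u,m\rangle,\qquad\cJ(Q^{h,x};Q^h)\to u(x),\qquad\liminf_{h\to0}\cJ(Q';Q^h)\ge\langle u,\mu\rangle\quad\text{for all }Q'\in\cQ(\mu).
\end{equation}

\smallskip\noindent\textit{Step 2: passage to the limit.}
By Lemma \ref{control}, $\int_0^T|\dot X|^qds\le C$ almost surely under $Q^h$. So a subsequence of $(Q^h)$ converges weakly to a law $Q$ with the same bound. Independence passes to weak limits, hence $Q\in\cQ(m)$. Since the law of $B$ is fixed, the expectations of bounded functions that are measurable in $B$ and continuous in $X$ also converge \cite{JM}. With the lower semicontinuity of the action, this gives
\[
\cJ(Q;Q)\le\liminf\cJ(Q^h;Q).
\]
Combining this with \eqref{limits} for $Q'=Q$, we get $\limsup\mathcal M(Q,Q^h)\le0$. By \eqref{EM} and Lemma \ref{eta}, $\mathcal E(Q,Q^h)\to0$. The costs $\cJ(\cdot\,;Q^h)$ and $\cJ(\cdot\,;Q)$ differ by at most $\mathcal E(Q,Q^h)$, so \eqref{limits} becomes
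\[
\cJ(Q^h;Q)\to\langle u,m\rangle,\qquad\cJ(Q^{h,x};Q)\to u(x),\qquad\cJ(Q';Q)\ge\langle u,\mu\rangle\quad\text{for all }Q'\in\cQ(\mu).
\]
In particular $\cJ(Q;Q)\le\langle u,m\rangle$. The choice $\mu=m$ shows that $Q$ is an equilibrium with cost $\langle u,m\rangle$. The choice $\mu=\delta_x$ gives the formula for $u(x)$.
\end{proof}

\begin{remark}
If $F$ is strictly monotone, the identity $\mathcal M(Q,Q')=0$ for two equilibria shows that the flow $(m_s^Q)$ itself is unique. When $b=0$ and $\sigma=0$, $U(0,\cdot,\theta_0,m)$ is the initial value of the deterministic constrained game of \cite{CC}, which is thus characterized by the master equation.
\end{remark}

\section{Concluding remarks and perspectives}
For monotone first order games with state constraints, the master equation has a unique solution, which is stable and is the value of the game. The proofs need no information on how optimal trajectories meet the boundary. The geometry of $\Omega$ enters only through Lemma \ref{mollifier} and the existence of short paths between nearby points.

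Our assumptions leave out some models of interest. The Lagrangian depends neither on the distribution of players nor on the noise, and there are no idiosyncratic shocks. In particular, we do not cover the savings models of \cite{ABLLM,AHLLM}, where income is random and prices act on the dynamics. It would also be interesting to treat the domains with cusps considered in \cite{GMS}, to which our proof of Lemma \ref{mollifier} does not apply.

\end{document}
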